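# A nonlinear auto-correlation of bivariate data and guaranteed time-delays for attractor reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a nonlinear auto-correlation whose correlogram selects the time-delay of least distortion, even from a finite noisy record. We then prove that faithful delays exist for the given signal, with no genericity assumption. For every trigonometric polynomial of degree $N$ that is not time-reversible, all but at most $50N^3$ delays per period give an embedding in three dimensions. Four dimensions suffice for every nonconstant trigonometric polynomial. For a sum of $r$ such signals with independent fundamental frequencies, $2r+2$ dimensions suffice for all delays outside a discrete set, while $2r+1$ can fail for every delay. We also treat arbitrary finite sums of sinusoids, analytic periodic signals and the Lorenz system.

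**Keywords:** attractor reconstruction, time-delay, auto-correlation, correlogram, time reversal.

## 1. Introduction

Attractors have been reconstructed from scalar signals since about 1980 [2, 3]. A signal $x$ is replaced by its delay vectors
$$\big(x(t),\,x(t+\tau),\,\dots,\,x(t+(m-1)\tau)\big).$$
The theorems of Takens [3] and of Sauer, Yorke and Casdagli [4] justify this with $m=2d+1$ for a $d$-dimensional attractor, provided that the observation function is generic. An experimenter cannot perturb a recorded signal to make it generic. Only $\tau$ and $m$ are free.

The delay is usually read from the linear auto-correlation or the mutual information [5]; newer rules are surveyed in [6]. Palit, Mukherjee and Bhattacharya [1] fit a curve to the signal, correlate the fit with the delayed signal, and reconstruct in three dimensions at the first near-zero of that correlation. Three of their four fits are finite sums of sinusoids. Their evidence is visual. It leaves open whether the selected delay, or any delay, gives a reconstruction without self-intersections.

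The closest rigorous results do not settle this question.

- Navarrete and Viswanath [7] show that an open dense set of periodic signals has a good delay in three dimensions. Their proof perturbs the signal.
- Perea and Harer [8] and Gakhar and Perea [9] treat a given Fourier sum, but use more coordinates than there are Fourier modes. For $N$ harmonics this means $2N+1$ coordinates.
- Xu et al. [10] give conditions for an embedding in some sufficiently large dimension.
- Sontag's theorem [11] for analytic systems needs independently chosen experiments, so it does not cover equally spaced samples.

We answer the question for sums of sinusoids, in a dimension that does not grow with the number of harmonics. The main results are Theorem 5.1, which identifies time reversal as the only persistent obstruction in three dimensions, and Theorems 6.1 and 6.2, which give the sharp dimension for independent fundamentals. Sections 2 and 3 supply a correlogram that finds the good delays. Section 7 gives a signal on which it succeeds while the rule of [1] fails in every dimension.

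## 2. A nonlinear auto-correlation of bivariate data

Our bivariate data are two segments of one bounded continuous signal $x$, starting at times $s,t\ge0$. We compare their delay vectors with their full waveforms over a fixed length $W>0$.

**Definition 2.1.** Put
$$\Delta_\tau(s,t)^2=\frac1m\sum_{j=0}^{m-1}\big(x(s+j\tau)-x(t+j\tau)\big)^2,\qquad D(s,t)^2=\frac1W\int_0^W\big(x(s+v)-x(t+v)\big)^2dv .$$
Let $\kappa_m(\tau)$ be the largest $\kappa\in[0,1]$ such that $\Delta_\tau\ge\kappa D$ for all $s,t$. The *nonlinear auto-correlation* is
$$R_m(\tau)=1-\kappa_m(\tau)^2 .$$

**Remark 2.1.** For $x=\cos t$ and $W=2\pi$, the ratio $\Delta_\tau^2/D^2$ with $m=2$ equals $1+\cos\tau\cos\phi$, where $\phi$ is an arbitrary phase. Hence $R_2(\tau)=|\cos\tau|$, the modulus of the linear auto-correlation. The idea of judging a reconstruction by distortion or noise amplification comes from [12–14].

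**Definition 2.2.** Let $x(t)=h(t\omega)$, where $h$ is real analytic on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and the entries of $\omega$ are rationally independent. Assume that no nonzero translation preserves $h$. The *delay map* is
$$\Phi_\tau(\theta)=\big(h(\theta+j\tau\omega)\big)_{j=0}^{m-1}.$$
It is an *embedding* if it is an injective immersion.

Every nonconstant finite sum of sinusoids has this form: take for $\omega$ a basis of the group generated by its frequencies. Every nonconstant analytic periodic signal has this form with $d=1$.

**Proposition 2.1.** *For these signals, $R_m(\tau)<1$ if and only if $\Phi_\tau$ is an embedding.*

*Proof.* Consider the smooth map $\Psi(\theta)=h(\theta+\cdot\,\omega)\in L^2[0,W]$. If $\Psi(\theta)=\Psi(\theta')$, analyticity and density of the orbit show that translation by $\theta'-\theta$ preserves $h$. So $\theta=\theta'$. Likewise, a vector $b$ in the kernel of $d\Psi$ satisfies $\partial_bh\equiv0$, so $b=0$.

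A smooth map from a compact manifold to a Hilbert space has a positive lower Lipschitz bound exactly when it is an injective immersion. Thus $D$ is equivalent to the distance on $\mathbb T^d$. By density, $\kappa_m(\tau)>0$ exactly when $\Phi_\tau$ has such a bound. ∎

## 3. Determination of the time-delay from the correlogram

We choose the minimum of the correlogram $\tau\mapsto R_m(\tau)$. The following version uses only a finite noisy record, and applies also to chaotic signals.

Let $\mathcal T$ be a finite set of candidate delays, and let $L=\max(W,(m-1)\max\mathcal T)$. A *record of accuracy $\delta$* is a finite list of continuous functions $y_k$ on $[0,L]$ with two properties:

- each $y_k$ is uniformly within $\delta$ of some true segment $x(t+\cdot)$;
- each true segment is uniformly within $\delta$ of some $y_k$.

Define $\Delta_\tau$ and $D$ on recorded segments by the same formulas. Let $\hat\kappa(\tau)$ be the largest $\kappa\in[0,1]$ such that
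$$\Delta_\tau(y_k,y_l)+4\delta\ge\kappa D(y_k,y_l)\quad\text{for all }k,l .$$
Choose $\hat\tau\in\mathcal T$ to minimize $1-\hat\kappa^2$.

**Theorem 3.1.** *Let $\kappa^*=\max_{\mathcal T}\kappa_m$. Then*
$$\Delta_{\hat\tau}(s,t)\ge\kappa^*D(s,t)-8\delta\quad\text{for all }s,t. \tag{1}$$
*For all sufficiently small $\delta$, the delay $\hat\tau$ minimizes $R_m$ on $\mathcal T$.*

*Proof.* Passing between true and recorded pairs changes $\Delta_\tau$ and $D$ by at most $2\delta$ each. One such passage gives $\hat\kappa\ge\kappa_m$, so $\hat\kappa(\hat\tau)\ge\kappa^*$. Passing back gives (1).

Each non-optimal $\tau\in\mathcal T$ has a pair with $\Delta_\tau<\kappa^*D$. Hence (1) excludes it when $\delta$ is small. ∎

The rule therefore finds a faithful delay whenever the candidates contain one. It remains to show that such delays exist.

## 4. Attractor reconstruction of the Lorenz system

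Consider
$$\dot x=\sigma(y-x),\qquad \dot y=\varrho x-y-xz,\qquad \dot z=xy-bz,\qquad\sigma\ne0 .$$
Cross and Gilmore [15] explain the role of a fourth dimension for derivative coordinates. We give a bound for delay coordinates that is uniform even near the origin.

**Theorem 4.1.** *Let $B$ be a bounded forward-invariant set. There is $\tau_0>0$ such that, for $0<\tau<\tau_0$, the $x$-signal of every orbit in $B$ has $R_4(\tau)<1$. For these delays, distinct points of $B$ have the same delay vector only if both lie on the $z$-axis.*

*Proof.* Put $p=xz$ and $q=yz$. Then
$$\dot p=\sigma q-(\sigma+b)p+x^2y,\qquad \dot q=\varrho p-(1+b)q+xy^2-xz^2 .$$
Consequently, for suitable polynomials $f_i$,
$$x'=\sigma y+f_1(x),\qquad x''=-\sigma p+f_2(x,y),$$
$$x'''=-\sigma^2q+f_3(x,y,p),\qquad x''''=\sigma^2xz^2+f_4(x,y,p,q).$$
In particular, $x,y,p,q$ are polynomials in $x,x',x'',x'''$.

For a second orbit, marked by tildes,
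$$xz^2-\tilde x\tilde z^2=(z+\tilde z)(p-\tilde p)-z\tilde z(x-\tilde x).$$
Therefore $g=x-\tilde x$ satisfies $|g''''|\le C\sum_{k=0}^3|g^{(k)}|$, with $C$ uniform on $B$.

Let $G=\max_{0\le j\le3}|g(j\tau)|$ and $M=\sum_{k=0}^3\max_{[0,3\tau]}|g^{(k)}|$. By the mean value theorem for finite differences, $|g^{(k)}|\le(2/\tau)^kG$ at some point of $[0,3\tau]$, for each $k\le3$. Integrating from these points gives
$$M\le C_\tau G+3\tau(1+C)M .$$
For $\tau<1/(3+3C)$ we obtain $M\le C'_\tau G$. Gronwall's inequality then bounds $g$ on $[0,W]$ by a constant times $G$, so $R_4(\tau)<1$.

If $G=0$, the two orbits have the same $x,y,xz,yz$. They coincide unless $x=y=0$. ∎

## 5. Attractor reconstruction of periodic signals

We scale the least period to $2\pi$. A signal is *reversible* if $x(2t_0-t)\equiv x(t)$ for some $t_0$. The number $2t_0$ is then unique modulo $2\pi$, because two reflections compose to a period.

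### 5.1. Trigonometric curves in three dimensions

Write
$$x(t)=P(e^{it}),\qquad P(y)=\sum_{|n|\le N}a_ny^n,\qquad a_{-n}=\bar a_n,\quad a_N\ne0 .$$
The exponents with $a_n\neq0$ have greatest common divisor 1.

**Theorem 5.1.** *There is a set $E$ of at most $50N^3$ delays modulo $2\pi$ such that the following hold for $\tau\notin E$.*

*(a) If $x$ is not reversible, the three-dimensional delay map is an embedding.*

*(b) If $x$ is reversible about $t_0$, this map is an immersion. Distinct phases $s,t$ have the same image exactly when $s+t+2\tau\equiv2t_0$ and $x(t)=x(t+2\tau)$.*

*(c) In both cases the four-dimensional delay map is an embedding.*

We prove this by continuing self-intersections to complex delays. Put
$$V=\{(z,w,\lambda)\in(\mathbb C^*)^3:\ P(z\lambda^j)=P(w\lambda^j)\ \text{ for } j=-1,0,1\}.$$

**Lemma 5.1.** *Let $X$ be an irreducible component of $V$ on which $\lambda$ is nonconstant and $z\not\equiv w$. Then $zw$ equals a constant $\eta$ on $X$, and $P(\eta/y)\equiv P(y)$.*

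*Proof.* Put $u=w/z$, $z_j=z\lambda^j$ and $w_j=uz_j$. For fixed $u\ne1$, the Laurent polynomial $P(uy)-P(y)$ is nonzero, by the condition on the exponents. So $z_0$ and $z_1$ have only finitely many possible values. Hence $X$ is a curve and $u$ is nonconstant on it. Each $z_j$ is nonconstant too, since otherwise $P(uz_j)=P(z_j)$ would make $u$ constant.

Work on the smooth compact model of $X$. Write $\operatorname{ord}$ for the order of a function at a point, and $\deg$ for its number of poles with multiplicity.

*Step 1: orders of poles.* The function $P(z_j)$ has pole order $N|\operatorname{ord}z_j|$ at every point. Thus $|\operatorname{ord}z_j|=|\operatorname{ord}w_j|$. Subtracting squares gives
$$\operatorname{ord}u\cdot\big(\operatorname{ord}(zw)+2j\operatorname{ord}\lambda\big)=0\qquad(j=-1,0,1).$$
Therefore
$$\operatorname{ord}u\ne0\ \Longrightarrow\ \operatorname{ord}\lambda=\operatorname{ord}(zw)=0. \tag{2}$$

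*Step 2: local branches.* Take a point where $u=\zeta\in\mathbb C^*$ and $\operatorname{ord}z_j\ne0$. Put $e=1$ if $z_j$ has a pole there, and $e=-1$ if it has a zero. Then $y=z_j^{-e}$ vanishes at the point, and
$$\sum_n a_{en}(u^{en}-1)\,y^{N-n}=0. \tag{3}$$
Setting $y=0$ gives $\zeta^N=1$. The $u$-derivative of (3) at $(y,u)=(0,\zeta)$ is nonzero. So (3) has a unique local solution $u=U_{e,\zeta}(y)$, and this function does not depend on $j$.

If $\zeta=1$, uniqueness gives $u\equiv1$, which is excluded. So there is a largest exponent $M$ with $a_M(\zeta^M-1)\ne0$. At $u=\zeta$, the left side of (3) vanishes to order exactly $N-M$ in $y$, for either sign $e$. Hence
$$\operatorname{ord}(u-\zeta)=(N-M)\,|\operatorname{ord}z_j| . \tag{4}$$

*Step 3: a strict inequality of degrees.* Suppose $\operatorname{ord}\lambda\ne0$ at a point. Then $\operatorname{ord}u=0$ by (2). The three numbers $\operatorname{ord}z_j$ form a nonconstant arithmetic progression. By (4), its nonzero terms have equal absolute values. Its middle term must therefore be zero.

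Thus no zero or pole of $\lambda$ is a zero or pole of $z$. Consequently
$$\deg z_1=\deg z_0+\deg\lambda>\deg z_0 . \tag{5}$$

*Step 4: conclusion.* Suppose $\operatorname{ord}(zw)\ne0$ at a point. By (2), $\operatorname{ord}u=0$, so $\operatorname{ord}z\ne0$. By Step 3, $\operatorname{ord}\lambda=0$. Hence $z_0$ and $z_1$ both have a pole there, or both have a zero.

By Step 2, the maps $(z_0,u)$ and $(z_1,u)$ cover the same branch $(y^{-e},U_{e,\zeta}(y))$. The closures of their images are irreducible curves with infinitely many common points, so they are the same curve. The ratio $\deg z_j/\deg u$ equals the ratio of the degrees of the two coordinate functions on that curve. Hence $\deg z_0=\deg z_1$, contradicting (5).

So $zw$ has no zeros or poles, and is a constant $\eta$. Since $z$ is nonconstant, $P(\eta/z)=P(z)$ is an identity of Laurent polynomials. ∎

*Proof of Theorem 5.1.* After clearing denominators, the equations of $V$ have degrees at most $3N$, $3N$ and $5N$. By Bézout's inequality [16, Example 12.3.1], the number of irreducible components is at most their product, $45N^3$.

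Let $E$ consist of:

- the delays for which $\lambda\equiv e^{i\tau}$ on some component of $V$;
- the differences of two zeros of $x'$, including $0$, of which there are at most $4N^2$;
- the delay $\pi$.

Then $|E|\le50N^3$. For $\tau\notin E$, the numbers $x'(t)$ and $x'(t+\tau)$ never vanish together. So both delay maps are immersions.

If distinct phases $t,s$ have the same three-dimensional image, then $(e^{i(t+\tau)},e^{i(s+\tau)},e^{i\tau})$ lies on a component covered by Lemma 5.1. Hence $x$ is reversible and $s+t+2\tau\equiv2t_0$. This proves (a).

Under that congruence, the delay vector at $s$ is the delay vector at $t$ in reverse order. This proves (b).

A coincidence in four dimensions gives the congruence for both $(s,t)$ and $(s+\tau,t+\tau)$. Then $2\tau\equiv0$, which is excluded. This proves (c). ∎

**Remark 5.1.** Reversibility can be read from the coefficients: it means that all $a_ne^{int_0}$ are real. In particular it forces every $a_n\bar a_1^{\,n}$ to be real.

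For the Lorenz fit (4) of [1], $\arg a_1\in(0,\pi/4)$ and $\arg a_2\in(\pi/2,\pi)$. For the music fit (6) of [1], $a_1$ is nonzero and imaginary, while $a_6$ is not real. Neither curve is reversible. Both therefore embed in three dimensions for all but finitely many delays per period.

### 5.2. Analytic signals in four dimensions

For small delays we can allow infinitely many harmonics.

**Theorem 5.2.** *For every nonconstant real-analytic periodic signal, the four-dimensional delay map is an embedding for all sufficiently small $\tau>0$.*

*Proof.* The map is an immersion for small $\tau$, because $x'$ has finitely many zeros per period.

Suppose that $\tau_n\to0$ and that distinct phases $t_n,s_n$ have equal delay vectors. We may assume $t_n\to a$ and $s_n\to b$, with $a=b$ if they are congruent. Then $x(a)=x(b)$. Locally
$$x(a+t)-x(a)=\pm A(t)^p,\qquad x(b+s)-x(b)=\pm B(s)^q,$$
where $A$ and $B$ are analytic, vanish at $0$, and have positive derivative there.

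Near the origin, the solutions of $x(a+t)=x(b+s)$ therefore consist of the origin and at most one arc in each open quadrant. Each arc is given by $|A(t)|=v^q$ and $|B(s)|=v^p$, with $v>0$. On it, $s-t$ is an analytic function of $v$ up to $v=0$. So $s-t$ is either strictly monotone near the origin or identically zero.

The four equal coordinates give four solutions on the line $s-t=c_n$, where $c_n=(s_n-b)-(t_n-a)$. If $s-t$ vanishes identically on an arc, then $b-a$ is a period. In that case $a=b$ and $c_n\ne0$, so the line misses that arc. The line thus meets each arc at most once.

If $c_n\ne0$, the line meets three quadrants and misses the origin. If $c_n=0$, it meets two quadrants and the origin. In either case it carries at most three solutions, a contradiction. ∎

## 6. Attractor reconstruction of signals with several fundamental frequencies

Take any nonconstant finite sum of sinusoids, and group together frequencies whose ratios are rational. This gives
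$$x(t)=a_0+\sum_{k=1}^rP_k(e^{i\nu_kt}),\qquad P_k(y)=\sum_{0<|n|\le N_k}a_{k,n}y^n. \tag{6}$$
Each $P_k$ is as in Section 5.1, and $\nu_k/\nu_l$ is irrational for $k\ne l$. In music, (6) describes $r$ notes, each with any finite number of overtones.

### 6.1. A sufficient dimension

**Theorem 6.1.** *Suppose that either*

*(a) $\nu_1,\dots,\nu_r$ are rationally independent and $m\ge2r+2$; or*

*(b) $m\ge3r+1$.*

*Then $\Phi_\tau$ is an embedding, and $R_m(\tau)<1$, for all but finitely many $\tau$ in each bounded interval.*

The proof uses a standard principle of tropical geometry [17]: in a vanishing sum, the largest non-archimedean absolute value occurs at least twice.

Let $K\supset\mathbb C$ be a field with a non-archimedean absolute value that is trivial on $\mathbb C$. Put $\ell=\log|\cdot|$, with $\ell(0)=-\infty$.

**Lemma 6.1.** *Let $P$ be one of the $P_k$, of degree $N$. Let $z\ne w$ in $K^*$, and let $\xi\ne0$ be real. Then the function*
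$$F(s)=\max_{a_n\ne0}\big(\ell(z^n-w^n)+n\xi s\big)$$
*has one of two forms:*

- *single: $F(s)=\mu|s-c|+\gamma$, with $\mu>0$;*
- *double: $F(s)=\max\big(N|\xi||s-c|-\gamma,\ M|\xi||s-c|\big)$, with $1\le M<N$ and $\gamma>0$.*

*Proof.* Put $a=\ell(z)$ and $b=\ell(w)$. If $a\ne b$, then $\ell(z^n-w^n)=\max(na,nb)$. So
$$F(s)=N\left|\xi s+\frac{a+b}2\right|+\frac N2|a-b|,$$
which is single.

Let $a=b$. Put $u=w/z$ and $e_n=\ell(1-u^n)$. Then $e_{-n}=e_n\le0$, and
$$F(s)=\max_{n>0,\ a_n\ne0}\big(n|a+\xi s|+e_n\big).$$
The integers with $e_n<0$ form a subgroup $q\mathbb Z$. If $q=0$, then $F$ is single.

Otherwise, for $j\geq1$, the sum $1+u^q+\dots+u^{(j-1)q}$ has the nonzero residue $j$. Hence $e_{jq}=e_q$.

If $q=1$, then $e_q$ is finite because $u\ne1$, and $F$ is single. If $q\ge2$, let $M$ be the largest exponent of $P$ not divisible by $q$; it exists because the exponents are coprime. Then $F$ is single if $M=N$ or $e_q=-\infty$. In the remaining case it is double, with $\gamma=-e_q$. ∎

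*Proof of Theorem 6.1.*

*Step 1: reduction to a field.* Let $\omega$ be a basis of $\sum\mathbb Z\nu_k$, taking $\omega=\nu$ in case (a). Write $\nu_k=\mathbf n_k\cdot\omega$. The vectors $\mathbf n_k$ generate $\mathbb Z^d$ and are pairwise non-proportional. Put $\Lambda=(e^{i\tau\omega_1},\dots,e^{i\tau\omega_d})$ and $\lambda_k=\Lambda^{\mathbf n_k}$.

A self-intersection gives $z\ne w$ in $(\mathbb C^*)^r$ with
$$\sum_{k,n}a_{k,n}(z_k^n-w_k^n)\lambda_k^{nj}=0\qquad(j=0,\dots,m-1). \tag{7}$$
Now let $\Lambda$ range over $(\mathbb C^*)^d$. We claim that the set of $\Lambda$ for which (7) has a solution with $z\ne w$ is not Zariski dense.

Suppose it is dense. Then some irreducible component of the solution set projects densely. In the function field $K$ of that component, (7) holds, $z\ne w$, and the $\Lambda_i$ are algebraically independent. Discard the indices with $z_k=w_k$.

Choose rationally independent reals $\beta_1,\dots,\beta_d$. The formula
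$$\ell\Big(\sum c_{\mathbf n}\Lambda^{\mathbf n}\Big)=\max_{c_{\mathbf n}\ne0}\mathbf n\cdot\beta$$
defines a non-archimedean absolute value on $\mathbb C(\Lambda)$. Such an absolute value extends to every finitely generated extension, hence to $K$. Put $\xi_k=\ell(\lambda_k)=\mathbf n_k\cdot\beta$. The numbers $n\xi_k$, for different pairs $(k,n)$ with $n\ne0$, are distinct.

*Step 2: at least $m+1$ slopes are needed.* Let $F_k$ be the function of Lemma 6.1 for $P_k,z_k,w_k,\xi_k$, with centre $c_k$. Put $F=\max_kF_k$. This is a convex piecewise linear function.

By (7), at each $j=0,\dots,m-1$ two of its affine terms attain the maximum. Their slopes differ, so $F$ has a corner there. We obtain $m+1$ distinct slopes
$$F'(0-)<F'(0+)<F'(1+)<\dots<F'((m-1)+). \tag{8}$$
Each has the form $n\xi_k$ for a unique $k$, and we say that $k$ *supplies* it. In that case $F=F_k$ on a short interval with the corresponding integer as an endpoint. A single function supplies at most two slopes, and a double function at most four.

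*Step 3: case (b).* Suppose that two indices $k,l$ each supply four slopes. Label them so that $\mu_k=M_k|\xi_k|$ is less than $\mu_l=M_l|\xi_l|$. There are points $s'<c_k<s''$ at which $F(s)=\mu_k|s-c_k|$. Hence
$$\mu_k(s''-s')=F(s')+F(s'')\ge\mu_l\big(|s'-c_l|+|s''-c_l|\big)\ge\mu_l(s''-s'),$$
which is impossible. So (8) has at most $3r+1$ members, contradicting $m\ge3r+1$.

*Step 4: case (a).* Here $\xi_k=\beta_k$. Choose these numbers positive, with
$$\xi_k>2mN_l\xi_l\quad\text{whenever }k<l .$$
Suppose that two indices $k<l$ each supply at least three slopes. Both functions are then double.

The index $l$ supplies slopes of both signs, so $c_l\in[0,m-1]$. Thus $F_l\le mN_l\xi_l$ on that interval. Also $F=F_l$ at two distinct integers $j,j'$ of the interval, since no integer carries more than two slopes of (8). Therefore
$$\xi_k\le\xi_k\big(|j-c_k|+|j'-c_k|\big)\le F_k(j)+F_k(j')\le F_l(j)+F_l(j')\le2mN_l\xi_l,$$
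which is impossible. So (8) has at most $4+2(r-1)=2r+2$ members, contradicting $m\ge2r+2$. The claim is proved.

*Step 5: immersion.* A failure of immersion gives $z\in(\mathbb C^*)^r$ and $b\in\mathbb C^r\setminus\{0\}$ with
$$\sum_{k,n}b_k\,n\,a_{k,n}z_k^n\lambda_k^{nj}=0\qquad(j=0,\dots,m-1).$$
Repeat Steps 1 and 2, discarding the indices with $b_k=0$. Now
$$F_k(s)=\ell(b_k)+N_k|\ell(z_k)+\xi_ks|$$
is always single. Zariski density would give $m+1\le2r$, which is false.

*Step 6: return to real delays.* We have shown that every bad delay satisfies $Q(e^{i\tau\omega_1},\dots,e^{i\tau\omega_d})=0$ for one nonzero polynomial $Q$. This entire function of $\tau$ is not identically zero, because the $\omega_i$ are rationally independent. It has finitely many zeros in each bounded interval. Proposition 2.1 completes the proof. ∎

### 6.2. The dimension $2r+2$ is sharp

**Theorem 6.2.** *Let $\nu_1,\dots,\nu_r$ be rationally independent, and let*
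$$x(t)=\sum_{k=1}^r(\cos2\nu_kt+\cos3\nu_kt).$$
*For every $\tau$ and every $m\le2r+1$, the delay map is not injective.*

*Proof.* It suffices to take $m=2r+1$. Put $h(\theta)=\sum_k(\cos2\theta_k+\cos3\theta_k)$ and $\alpha=\tau\nu$. For $j=1,\dots,r$, define
$$G_j(\theta)=h(\theta+j\alpha)-h(\theta-j\alpha)=-2\sum_k\big(\sin2\theta_k\sin2j\alpha_k+\sin3\theta_k\sin3j\alpha_k\big).$$
The pair $(\sin2v,\sin3v)$ has the same value at $v=-\pi/3$ and at $v=2\pi/3$. So $G$ defines a continuous map to $\mathbb R^r$ from the torus obtained by identifying opposite faces of $[-\pi/3,2\pi/3]^r$.

Suppose that $0$ is its only zero. On a small sphere about $0$, the map $G/|G|$ is odd, so it has odd degree by Borsuk's theorem. But it extends over the torus with the open ball removed, so its degree is zero. For $r=1$ the same contradiction follows from the intermediate value theorem.

Hence $G(\theta)=0$ for some $\theta\ne0$ in the cube. Such a point satisfies $\theta\not\equiv-\theta$ modulo $2\pi$. Since $h$ is even,
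$$h(-\theta+j\alpha)=h(\theta-j\alpha)=h(\theta+j\alpha)\qquad(|j|\le r).$$
Thus the distinct points $\pm\theta-r\alpha$ have the same delay vector. ∎

## 7. Comparison with earlier correlograms and with the ellipsoid fit

**Example 7.1.** Let $x(t)=\varepsilon(\sin t-\frac12\sin3t)$ with $\varepsilon>0$ small. Its exact trigonometric fit is $f=x$. With $v=t-\pi/2$, the signal is $\varepsilon(\cos v+\frac12\cos3v)$. All correlations below are taken over whole periods.

The correlation of $f(t)$ with $x(t+\tau)$ is the linear auto-correlation, proportional to $\cos\tau+\frac14\cos3\tau$. Formula (2) of [1] is written with $f(x(t))$ in place of $f(t)$. This function is even in $v$ and equals $-\frac\varepsilon2x(t)+O(\varepsilon^4)$. Under either reading, the correlogram is therefore proportional to
$$\cos\tau+\beta\cos3\tau=\cos\tau\,(1-3\beta+4\beta\cos^2\tau),$$
with $\beta$ close to $\frac14$. Its first zero is $\tau=\pi/2$.

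Since $x(t+\pi)=-x(t)$, all coordinates at this delay repeat the first two up to sign. Those two satisfy
$$x(t)+i\,x(t+\pi/2)=\varepsilon\big(e^{-iv}+\tfrac12e^{3iv}\big),$$
which takes the same value at $v=\pm\pi/6$. So both earlier correlograms produce a self-intersection in every dimension.

At $\tau=\pi/3$, the sums of adjacent coordinates of the three-dimensional vector are $\sqrt3\,\varepsilon\cos(v+\pi/6)$ and $\sqrt3\,\varepsilon\cos(v+\pi/2)$. These already embed the circle. Hence $R_3(\pi/3)<1=R_3(\pi/2)$. If $\pi/3$ is among the candidates, Theorem 3.1 selects an embedding from every sufficiently accurate record.

**Example 7.2.** The axes of the ellipsoid in [1] are standard deviations of linear combinations of the delay coordinates. They depend only on the power spectrum. So $\cos2t+\cos3t$ and $\cos2t+\cos(3t+1)$ have the same ellipsoid at every delay.

The first signal has $R_3\equiv1$ by Theorem 6.2. The second is not reversible, since $a_2^3\bar a_3^{\,2}$ is not real. By Theorem 5.1 it has $R_3<1$ for all but finitely many delays per period.

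## 8. Results and discussion

**i)** For a trigonometric polynomial, three coordinates suffice unless the signal is reversible, and four always suffice. This replaces the $2N+1$ coordinates of [8] by a constant. For these signals it also replaces the genericity assumption of [7] by a condition that can be checked on the coefficients.

**ii)** For $r$ independent fundamentals, the smallest dimension that serves every signal of the form (6) is exactly $2r+2$. This is one more than the generic dimension of Takens.

**iii)** The correlogram $R_m$ selects an optimal candidate delay for any bounded continuous signal, with the error bound (1). For chaotic signals we have proved that a faithful delay exists only in the Lorenz case.

**iv)** We do not know whether $3r+1$ is sharp for rationally dependent fundamentals. Nor do we know whether $2r+1$ suffices for every non-reversible signal with $r\ge2$ independent fundamentals.
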